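\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\title{A barrier for the ancient Yin--Yang spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhang, Olson, Khan, and Angenent that some compact embedded ancient solution of Curve Shortening is asymptotic to the truncated Yin--Yang soliton. The asymptotics follow from one outer barrier, defined by a first order ODE, and the fact that enclosed area decreases at the rate $2\pi$. The area between the solution and the truncated soliton is $\cO(|t|^{-1}\log^2|t|)$, which is optimal up to the logarithm.
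\end{abstract}
\maketitle

\section{Introduction}

The shrinking circle and the paperclip are the only compact convex ancient solutions of Curve Shortening in the plane \cite{DHS}. By recent work of Choi, Seo, Su, and Zhao \cite{CSSZ}, any other compact embedded example has infinite entropy. Such examples do exist: they were found by Zhang, Olson, Khan, and Angenent \cite{ZOKA} and, independently, by Charyyev \cite{Ch}. We give a shorter construction, which also sharpens the estimate in \cite{ZOKA}.

The Yin--Yang soliton is a double spiral through the origin that evolves by rotating with unit angular speed \cite{HS,Ha}. At time $t$ its arms have the polar equations $r=\cR(\theta-t\pm\frac\pi2)$. Here $\cR:(\frac\pi2,\infty)\to(0,\infty)$ is an increasing diffeomorphism that satisfies
\begin{equation}\label{eq-YY}
\tfrac12\cR(\xi)^2=\xi-u(\xi),\qquad
u=\arctan\frac{\cR'}{\cR}\in\bigl(0,\tfrac\pi2\bigr).
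\end{equation}
We set $\cR(\xi)=0$ for $\xi\le\frac\pi2$. Cutting off the corridor between the two arms at the polar angle $-t$ leaves the region
\[
\Omega(t)=\bigl\{re^{i\theta} : t\le\theta\le-t,\ \
\cR(\theta-t-\tfrac\pi2)\le r\le\cR(\theta-t+\tfrac\pi2)\bigr\},
\]
whose boundary is called the \emph{truncated Yin--Yang curve}.

\medskip\noindent\textbf{Main Theorem.}
\emph{There is a compact embedded ancient solution $\{C(t)\mid t<0\}$ of Curve Shortening, nonconvex for $t\ll0$, whose enclosed region $\Lambda(t)$ satisfies
\[
\Area\bigl(\Lambda(t)\triangle\Omega(t)\bigr)\lesssim\frac{\log^2|t|}{|t|}
\qquad(t\to-\infty).
\]
In particular this area is $\cO(|t|^{-1+\delta})$ for every $\delta>0$.}
\medskip

The last assertion is the main theorem of \cite{ZOKA}. Our starting point is that a one-sided bound is enough. A solution that disappears at time $0$ encloses area exactly $2\pi|t|$, and $\Omega(t)$ has almost the same area. If both lie in a region $B(t)$ whose area is only slightly larger than $2\pi|t|$, then both nearly fill $B(t)$, and so they nearly coincide.

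Two sides of $B(t)$ are supplied by the soliton itself, so we only need a cap across the corridor. The tangent angle of a Grim Reaper is a linear function of the coordinate across its strip. We impose the same condition in the curved corridor, measuring angles against rotated copies of the soliton. This is a first order ODE, and the curvature of its solutions is known exactly. The cap may meet the walls at a corner, so nothing has to be glued.

The barrier is built in section~\ref{sec-barrier}. In section~\ref{sec-old} we trap a sequence of old solutions behind it and bound their lengths, and in section~\ref{sec-convergence} we pass to the limit. Appendix~\ref{sec-YY} proves what we need about the soliton.

\medskip\noindent\textbf{Comparison with earlier constructions.}
The proof in \cite{ZOKA} extends the method of Angenent and You \cite{AY}. It corrects a Grim Reaper to first order, matches and glues it to the soliton, and controls the error through a contraction property for homotopies of solutions. Intersection counting and a separate estimate at the tip then lead to compactness. The proof in \cite{Ch} couples an inner barrier along the walls with a blow-up argument at the tip, which uses the classification of convex ancient solutions. None of these steps is needed here, and no result of either paper is assumed.

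We do borrow several ideas. Taking a limit of old solutions is common to \cite{AY,ZOKA,Ch}. From \cite{ZOKA} we take the foliation by rotated solitons, the truncated initial curves, the quantity $\sigma$ of section~\ref{sec-old}, and the use of a time at which $\int\kappa^2ds$ is bounded, followed by Grayson's theorem. Bourni, Langford, and Tinaglia \cite{BLT} play a one-sided displacement bound against the area law in the convex setting, and \cite{Ch} uses the area law to bound the position of the tip. The new ingredients are the barrier and the length bound.

\section{Construction of the barrier}\label{sec-barrier}

\subsection{Conventions and standard facts}
We identify $\R^2$ with $\C$. A moving curve $X$ with arclength $s$ has normal velocity $V=\langle X_t,iX_s\rangle$ and curvature $\kappa=\langle X_{ss},iX_s\rangle$, and Curve Shortening is the equation $V=\kappa$. If the parametrization moves normally, then a solution satisfies
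\[
\partial_t\,ds=-\kappa^2ds,\qquad \partial_tX_s=\kappa_s\,iX_s,\qquad
\kappa_t=\kappa_{ss}+\kappa^3 .
\]
Besides the maximum principle we use the following facts; see \cite{GH,Gr,ACGL}.
\begin{enumerate}
\item[(F1)] A smooth embedded closed curve that encloses area $A$ has a smooth embedded evolution lasting for time $A/2\pi$. The enclosed area decreases at the rate $2\pi$.
\item[(F2)] On compact subintervals of its lifespan, a closed solution depends continuously on its initial curve in the $C^\infty$ topology.
\item[(F3)] If a closed solution has $|\kappa|\le M$ on $[t_0,t_1]$, then for $t\in(t_0,t_1]$ each derivative $\partial_s^k\kappa$ is bounded in terms of $k$, $M$, and $t-t_0$.
\item[(F4)] A closed solution and a properly embedded solution that are disjoint at one time stay disjoint.
\end{enumerate}
Throughout we write $\tau=-t$.

\subsection{Coordinates in the corridor}
Put $m=\cR\cR'=\cR^2\tan u$, so that $m=1-u'>0$ by \eqref{eq-YY}. The only asymptotic information we need is
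\begin{equation}\label{eq-asymp}
u(\xi)\sim\frac1{2\xi},\qquad u'(\xi)=1-m(\xi)=\cO(\xi^{-2})\qquad(\xi\to\infty),
\end{equation}
which is proved in the appendix. At time $t$ we use the coordinates $(\xi,y)$ given by
\[
X(t,\xi,y)=\cR(\xi)e^{i\theta},\qquad \theta=\xi+t-y .
\]
The curves $y=\pm\frac\pi2$ are the arms of the soliton. The half strip $\xi>\frac\pi2$, $|y|<\frac\pi2$ is mapped diffeomorphically onto one component $D(t)$ of the complement of the soliton. The interior of $\Omega(t)$ is the part of $D(t)$ where $\xi<2\tau+y$.

By \eqref{eq-YY}, the part of $D(t)$ where $\xi<f(y)$ has area
\begin{equation}\label{eq-area}
\int_{-\pi/2}^{\pi/2}\tfrac12\cR(f)^2\,dy=\int_{-\pi/2}^{\pi/2}\bigl(f-u(f)\bigr)\,dy .
\end{equation}
In particular,
\begin{equation}\label{eq-area-Omega}
\Area\Omega(t)=2\pi\tau-\frac{\pi+o(1)}{4\tau}\qquad(t\to-\infty).
\end{equation}

\subsection{Graphs across the corridor}
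Consider a moving graph $\xi=f(t,y)$, parametrized by $Z(t,y)=X(t,f(t,y),y)$. Define an angle $\gamma\in(-\frac\pi2,\frac\pi2)$ by
\begin{equation}\label{eq-gamma}
f_y=\cos^2u+\sin u\cos u\,\tan\gamma,\qquad u=u(f).
\end{equation}
Geometrically, $\gamma$ is the angle between the graph and the normal to the curves $y=\text{const}$.

\begin{lem}\label{lem-graph}
The normal $iZ_s$ points to the side $\xi>f$, and
\[
(V-\kappa)\,|Z_y|=m(f)\,f_t+1-\gamma_y .
\]
\end{lem}

\begin{proof}
We have $X_\xi=(\tan u+i)X$, $X_y=-iX$, and $X_t=iX$. Hence
\[
Z_y=\bigl(f_y\tan u+i(f_y-1)\bigr)Z,\qquad
Z_t=\bigl(f_t\tan u+i(f_t+1)\bigr)Z .
\]
Since $|Z|^2\tan u=m$, this gives $\langle X_\xi,iZ_y\rangle=m>0$ and
\[
V|Z_y|=\langle Z_t,iZ_y\rangle=m\,(f_t+f_y).
\]
Substituting \eqref{eq-gamma} in the formula for $Z_y$ gives $Z_y=\frac{\sin u}{\cos\gamma}\,e^{i(\gamma-u)}Z$. The tangent angle is therefore $f-u(f)+t-y+\gamma$. Its derivative with respect to $y$ is $\kappa|Z_y|=mf_y-1+\gamma_y$, and subtracting proves the lemma.
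\end{proof}

\subsection{The cap}
Since $m\approx1$, Lemma~\ref{lem-graph} says that a graph with $\gamma=-y$ should have $f_t\approx-2$, which is the speed of the end of $\Omega(t)$. To get a strict inequality we make the graph a little flatter and a little slower. For $\tau>e$ let
\[
\ep(t)=\frac{\log^2\tau}{\tau^2},\qquad \lambda(t)=1-\ep(t),\qquad
h(t)=\int_{-\infty}^t\ep(t')\,dt'\sim\frac{\log^2\tau}{\tau},
\]
and note that $\ep'(t)>0$. For each $t$ we define $f(t,\cdot)$ by setting $\gamma=-\lambda y$ in \eqref{eq-gamma}. That is, $f$ solves the initial value problem
\begin{equation}\label{eq-cap}
f_y=F(t,f,y),\qquad f(t,0)=2\tau+2h(t),
\end{equation}
where
\[
F(t,\xi,y)=\cos^2u(\xi)-\tfrac12\sin\bigl(2u(\xi)\bigr)\tan(\lambda y).
\]

\begin{lem}\label{lem-cap}
There is a $T<0$ such that for $t\le T$ the solution of \eqref{eq-cap} exists for $|y|\le\frac\pi2$ and satisfies
\begin{equation}\label{eq-position}
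2\tau+y<f(t,y)<2\tau+y+3h(t).
\end{equation}
Moreover, $V>\kappa$ on its graph.
\end{lem}

\begin{proof}
Let $k=1+|\tan\lambda y|$. By \eqref{eq-asymp}, for $\xi\ge\tau\gg1$ we have
\[
|F-1|\lesssim\tau^{-1}k,\qquad |F_\xi|\le|u'|\,k\lesssim\tau^{-2}k,
\]
while
\[
\int_{-\pi/2}^{\pi/2}k\,dy=\pi-\frac2\lambda\log\sin\frac{\pi\ep}2\lesssim\log\tau .
\]
Thus $f=2\tau+2h+y+\cO(\tau^{-1}\log\tau)$ for as long as $f\ge\tau$. For large $\tau$ this keeps $f$ above $\tau$, so the solution exists on the whole interval. It also proves \eqref{eq-position}, because $\tau^{-1}\log\tau=o(h)$.

Differentiating \eqref{eq-cap} with respect to $t$ gives the linear equation
\[
\partial_yf_t=F_\xi f_t+F_t,\qquad f_t(t,0)=-2+2\ep .
\]
The source term $F_t=\frac12\ep'y\sin(2u)\sec^2(\lambda y)$ has the sign of $y$. Its contribution to $f_t$ is therefore nonnegative on both sides of $y=0$, and
\[
f_t\ge(-2+2\ep)\exp\int_0^yF_\xi\,dy'=-2+2\ep+\cO(\tau^{-2}\log\tau).
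\]
Finally, $m(f)=1+\cO(\tau^{-2})$ and $1-\gamma_y=2-\ep$. Lemma~\ref{lem-graph} gives
\[
(V-\kappa)\,|Z_y|\ge\ep-\cO(\tau^{-2}\log\tau),
\]
which is positive for large $\tau$.
\end{proof}

For $t\le T$ our barrier is the simply connected region
\[
B(t)=\bigl\{X(t,\xi,y) : |y|<\tfrac\pi2,\ \ \tfrac\pi2<\xi<f(t,y)\bigr\}.
\]
By \eqref{eq-area} and \eqref{eq-position} it contains the interior of $\Omega(t)$, and
\begin{equation}\label{eq-area-B}
\Area B(t)\le2\pi\tau+3\pi h(t).
\end{equation}

\section{The old solutions}\label{sec-old}

\subsection{Initial curves}
On an oriented curve $X$ define
\[
p=\langle X,X_s\rangle,\qquad q=\langle iX,X_s\rangle,\qquad \sigma=\kappa-p .
\]
The Frenet equations give
\begin{equation}\label{eq-pq}
p_s=1-\kappa q,\qquad q_s=\kappa p .
\end{equation}
Since $p$ is the normal velocity of the rotation $e^{it}X$, the soliton has $\sigma=0$.

For a large integer $n$, the boundary of $\Omega(-n)$ consists of an arc of the soliton and a radial segment, which meet at two convex corners. On the segment, $\int|\sigma|\,ds=\int r\,dr\le\frac32\pi$ by \eqref{eq-YY}. Cut off each corner with a very short smooth arc on which $\int|\kappa|\,ds\le\pi$, and then pass to a very close inner parallel curve. This produces a smooth embedded closed curve $C_n(-n)$ in the interior of $\Omega(-n)$ with
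\begin{equation}\label{eq-initial}
\int_{C_n(-n)}|\sigma|\,ds\le4\pi .
\end{equation}
By \eqref{eq-area-Omega} we can arrange that it encloses area $2\pi n+o(1)$ as $n\to\infty$.

Let $C_n(t)$ be the evolution of this curve, and let $\Lambda_n(t)$ be the open region it encloses. By (F1),
\begin{equation}\label{eq-area-n}
\Area\Lambda_n(t)=2\pi(T_n-t),\qquad T_n\to0,
\end{equation}
where $T_n$ is the extinction time. We consider only $n$ so large that $-n<T<T_n$.

\subsection{Confinement}
\begin{lem}\label{lem-confine}
For $-n\le t\le T$, both $C_n(t)$ and $\Lambda_n(t)$ lie in $B(t)$.
\end{lem}

\begin{proof}
We have $C_n(-n)\subset B(-n)$, and $C_n(t)$ stays in $D(t)$ by (F4). If it leaves $B(t)$, it must first touch the cap $\xi=f$ from the side $\xi<f$, at a point with $|y|<\frac\pi2$. Give both curves the orientation of the cap there. Then the velocity and curvature of $C_n$ satisfy $V_n\ge V>\kappa\ge\kappa_n$ by Lemma~\ref{lem-cap}, which contradicts $V_n=\kappa_n$. Hence $C_n(t)\subset B(t)$. As $B(t)$ is simply connected, it also contains $\Lambda_n(t)$.
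\end{proof}

\subsection{A length bound}
\begin{lem}\label{lem-length}
If $-n\le t\le T$ and $B(t)$ lies in the disc $|X|\le\rho$, then $C_n(t)$ has length at most $4\pi(2\rho+\rho^3)$.
\end{lem}

\begin{proof}
We first show that $S=\int|\sigma|\,ds$ does not increase, by the argument familiar for total absolute curvature (cf.\ \cite{Al}). In a normal parametrization, $p_t=\langle X,\kappa_s\,iX_s\rangle=-\kappa_sq$. By \eqref{eq-pq} this equals $p_{ss}+\kappa^2p$, and so
\[
\sigma_t=\sigma_{ss}+\kappa^2\sigma .
\]
For $g(\sigma)=\sqrt{\sigma^2+\eta^2}$ with $\eta>0$, it follows that
\[
\frac d{dt}\int g(\sigma)\,ds=\int\bigl\{-g''\sigma_s^2+\kappa^2(\sigma g'-g)\bigr\}\,ds\le0 .
\]
Letting $\eta\to0$ and using \eqref{eq-initial}, we get $S\le4\pi$ at all times.

Now let $L$ be the length of $C_n(t)$. Integrating \eqref{eq-pq} over the curve gives $\int\kappa q\,ds=L$ and $\int\kappa p\,ds=0$. We also have $|p|,|q|\le\rho$ by Lemma~\ref{lem-confine}. Therefore $\int p^2ds=-\int\sigma p\,ds\le\rho S$, and
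\[
L\le\rho\int\bigl(|\sigma|+|p|\bigr)\,ds\le\rho S+\rho\sqrt{\rho SL}
\le\rho S+\tfrac12\rho^3S+\tfrac12L .\qedhere
\]
\end{proof}

\section{Convergence}\label{sec-convergence}

\subsection{Compactness}
The next lemma holds for arbitrary embedded solutions. Smoothing results of this kind are well known (cf.\ \cite{An,La}), and we include a direct proof.

\begin{lem}\label{lem-compact}
Let $C_n(t)$, $a\le t\le a+2$, be embedded closed solutions that lie in a fixed disc and have length at most $L_0$. Then for some $t_*\in(a,a+2)$, a subsequence of $C_n(t_*)$ converges smoothly to an embedded closed curve.
\end{lem}

\begin{proof}
Write $L$ for the length of $C_n(t)$, and put $E=\int\kappa^2ds$ and $H=\int\kappa_s^2\,ds$. Since $LE\ge4\pi^2$,
\begin{equation}\label{eq-sup}
\max\kappa^2\le\frac EL+\int|\kappa\kappa_s|\,ds\le E^2+\sqrt{EH}.
\end{equation}
Hence
\begin{equation}\label{eq-E}
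E'=-2H+\int\kappa^4ds\le-2H+E^3+\sqrt{E^3H}\le-H+2E^3 .
\end{equation}
Because $L'=-E$, there is a time $t_n\in[a,a+1]$ at which $E\le L_0$. By \eqref{eq-E}, both $E$ and $\int H\,dt$ are bounded on $[t_n,t_n+\eta]$. Here the bounds and $\eta\in(0,\frac12]$ depend only on $L_0$. By \eqref{eq-sup}, $\max|\kappa|$ is then uniformly bounded at some time $t_n'$ in this interval. The maximum principle for $\kappa_t=\kappa_{ss}+\kappa^3$ keeps it bounded for a further time that depends only on $L_0$.

Pass to a subsequence for which $t_n'$ converges. By (F3), the curvatures and all their derivatives are uniformly bounded on a fixed open interval $I\subset(a,a+2)$, and the lengths are bounded below by $2\pi/\max|\kappa|$. Fix $t_*\in I$, and use normal parametrizations that have constant speed at time $t_*$. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly to an immersed solution $X:I\times S^1\to\C$.

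Suppose that two branches of $X(t_*,\cdot)$ meet at a point. They are tangent there, since a transverse crossing would persist in the embedded curves $C_n(t_*)$. Near this point and time they are therefore graphs over a common line. They are limits of disjoint graphs, so one lies weakly above the other. By the strong maximum principle they coincide near the point at time $t_*$. Thus $X(t_*,\cdot)$ is a $d$-fold cover of a smooth embedded closed curve, and its turning number is $\pm d$. The curves $C_n(t_*)$ have turning number $\pm1$, so $d=1$.
\end{proof}

\subsection{Proof of the Main Theorem}
By Lemmas~\ref{lem-confine} and \ref{lem-length}, Lemma~\ref{lem-compact} applies to our old solutions on every interval $[a,a+2]$ with $a+2\le T$. A diagonal argument gives times $t^{(j)}\to-\infty$ and one subsequence along which, for every $j$, the curves $C_n(t^{(j)})$ converge smoothly to an embedded closed curve.

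By \eqref{eq-area-n} this limit encloses area $2\pi|t^{(j)}|$. By (F1) its evolution is smooth and embedded on $[t^{(j)},0)$, and by (F2) that evolution is the limit of $C_n(t)$. The evolutions for different $j$ therefore agree. Together they form a compact embedded ancient solution $\{C(t)\mid t<0\}$ with
\[
\Area\Lambda(t)=2\pi\tau .
\]

Let $t\le T$. Each point of the open region $\Lambda(t)$ belongs to $\Lambda_n(t)$ for large $n$ in the subsequence, so $\Lambda(t)\subset B(t)$. The interior of $\Omega(t)$ also lies in $B(t)$. By \eqref{eq-area-Omega} and \eqref{eq-area-B},
\begin{align*}
\Area\bigl(\Lambda(t)\triangle\Omega(t)\bigr)
&\le\Area\bigl(B(t)\setminus\Lambda(t)\bigr)+\Area\bigl(B(t)\setminus\Omega(t)\bigr)\\
&\le6\pi h(t)+\cO(\tau^{-1})\lesssim\tau^{-1}\log^2\tau .
\end{align*}

Finally, a convex subset of $D(t)$ misses the origin, so $\theta$ varies by at most $\pi$ on it. Then $\xi=\theta-t+y$ varies by at most $2\pi$, and by \eqref{eq-area} the subset has area at most $\frac52\pi^2$. Hence $\Lambda(t)$ is not convex for $t\ll0$. \qed

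\medskip
The power of $|t|$ in the theorem cannot be improved. Any compact embedded ancient solution encloses area $2\pi(t_0-t)$ for some $t_0$. By \eqref{eq-area-Omega}, this differs from $\Area\Omega(t)$ by at least $(\pi+o(1))/(4|t|)$.

\appendix
\section{The Yin--Yang soliton}\label{sec-YY}

\subsection{Existence}
For completeness we derive \eqref{eq-YY}, which goes back to \cite{HS}; see also \cite{Ha}. Let $Y:\R\to\C$ solve
\[
Y_s=ie^{i|Y|^2/2},\qquad Y(0)=0 .
\]
This curve is odd and has $\kappa=p$, so its rotation with unit angular speed solves Curve Shortening. Equations \eqref{eq-pq} become $p_s=1-pq$ and $q_s=p^2$, with $p(0)=q(0)=0$. Since $p_s=1$ at every zero of $p$, both $p=rr_s$ and $q=r^2\theta_s$ are positive for $s>0$. If $r$ were bounded by $\rho$, then $p_s\ge1-\rho p$ would give $\liminf_{s\to\infty}p\ge1/\rho$, which is impossible because $p=(r^2/2)_s$. Thus $r\to\infty$.

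The half $s>0$ is therefore an increasing polar graph $r=\cR(\theta)$, starting at $\theta=\frac\pi2$. Its unit tangent is $ie^{i(\theta-u)}$. Comparing this with the equation for $Y$ shows that $\theta-u-\frac12r^2$ is a constant multiple of $2\pi$. Letting $s\to0$ shows that the constant is zero, which is \eqref{eq-YY}. The whole curve meets each circle about the origin in two antipodal points, so it is properly embedded. The soliton of the introduction is $e^{i(t-\pi/2)}Y$.

\subsection{Proof of (\ref{eq-asymp})}
Differentiate $m=\cR^2\tan u$, using $(\cR^2)'=2m$ and $u'=1-m$. The result is
\[
m'=\cR^2(1-m)+\frac{m^2(3-m)}{\cR^2}.
\]
Hence $w=\cR^4(m-1)$ satisfies
\[
w'=\cR^2\bigl(P(m)-w\bigr),\qquad P(m)=-m^3+7m^2-4m .
\]
The cubic $P$ is bounded above for $m>0$, so $w'<0$ whenever $w$ is large. If $w<-4$, then $0<m<1$, so $P(m)>-4$ and $w'>0$. Thus $w$ is bounded on $[\pi,\infty)$. Since $\cR^2\sim2\xi$ by \eqref{eq-YY}, we conclude that $m=1+\cO(\xi^{-2})$ and $\tan u=m/\cR^2\sim1/(2\xi)$. \qed

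\begin{thebibliography}{99}

\bibitem{Al} S.~J. Altschuler, \emph{Singularities of the curve shrinking flow for space curves}, J. Differential Geom. \textbf{34} (1991), 491--514.

\bibitem{ACGL} B.~Andrews, B.~Chow, C.~Guenther, and M.~Langford, \emph{Extrinsic Geometric Flows}, Graduate Studies in Mathematics 206, Amer. Math. Soc., 2020.

\bibitem{An} S.~Angenent, \emph{Parabolic equations for curves on surfaces. I. Curves with $p$-integrable curvature}, Ann. of Math. (2) \textbf{132} (1990), 451--483.

\bibitem{AY} S.~Angenent and Q.~You, \emph{Ancient solutions to curve shortening with finite total curvature}, Trans. Amer. Math. Soc. \textbf{374} (2021), 863--880.

\bibitem{BLT} T.~Bourni, M.~Langford, and G.~Tinaglia, \emph{Convex ancient solutions to curve shortening flow}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1903.02022.

\bibitem{Ch} J.~Charyyev, \emph{A compact non-convex ancient curve shortening flow}, arXiv:2204.05978.

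\bibitem{CSSZ} K.~Choi, D.-H.~Seo, W.-B.~Su, and K.-W.~Zhao, \emph{Classification of ancient finite-entropy curve shortening flows}, arXiv:2603.09112.

\bibitem{DHS} P.~Daskalopoulos, R.~Hamilton, and N.~Sesum, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. \textbf{84} (2010), 455--464.

\bibitem{GH} M.~Gage and R.~S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem{Gr} M.~A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. \textbf{26} (1987), 285--314.

\bibitem{Ha} H.~P. Halldorsson, \emph{Self-similar solutions to the curve shortening flow}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5285--5309.

\bibitem{HS} N.~Hungerb\"uhler and K.~Smoczyk, \emph{Soliton solutions for the mean curvature flow}, Differential Integral Equations \textbf{13} (2000), 1321--1345.

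\bibitem{La} J.~Lauer, \emph{A new length estimate for curve shortening flow and low regularity initial data}, Geom. Funct. Anal. \textbf{23} (2013), 1934--1961.

\bibitem{ZOKA} Y.~Zhang, C.~Olson, I.~Khan, and S.~Angenent, \emph{Nonconvex ancient solutions to Curve Shortening Flow}, arXiv:2204.05253.

\end{thebibliography}

\end{document}
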